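# Topological observables of interacting Gibbs states at nonzero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ensemble geometric phase, defined by the thermal expectation value of a twist operator, has been proposed as a measurable source of topological invariants for mixed states. Its winding is known to survive heating in free-fermion insulators, but for interacting systems no range of temperatures independent of the system size has been established. We prove that such a range exists for every finite-range, charge-conserving Hamiltonian with a stable gap and an invertible ground state. The result holds for spins and fermions, in any dimension and at any interaction strength. Throughout this range, the winding equals the many-body Chern number. We also construct a uniformly gapped pump whose winding vanishes at every nonzero temperature in the thermodynamic limit, so stability cannot be replaced by a spectral gap.

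## Introduction

Topological invariants are usually assigned to ground states, whereas experiments prepare mixed states. A useful mixed-state invariant should be measurable, and it should agree with the ground-state invariant over a range of temperatures that does not shrink as the system grows. Bardyn [1] proposed to construct such invariants by continuously deforming pure-state observables. For a conserved charge with density $n_x$, this leads to the ensemble geometric phase (EGP), the argument of

$$
z_T=\operatorname{tr}(\rho_T U),\qquad U=\exp\Big(\frac{2\pi i}{L}\sum_x x_1n_x\Big). \tag{1}
$$

Here $\rho_T$ is the Gibbs state and $U$ is Resta's twist operator [2]. Ref. [1] concludes that the winding of the EGP along a loop of gapped Hamiltonians equals its ground-state value at all finite temperatures, with or without interactions. The argument is that the ground state remains the most probable eigenstate. This does not exclude zeros of $z_T$, because at fixed $T>0$ the weight of the ground state is typically exponentially small in the volume.

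The conclusion has been derived for translation-invariant free fermions [3,4]. For interacting chains, Unanyan, Kiefer-Emmanouilidis and Fleischhauer [5] obtained a nonzero critical temperature by continuity, which gives no bound uniform in $L$. Using a nonlocal flattened Hamiltonian, they argued that this temperature generically exceeds the gap. Huang and Diehl [6] later found, numerically and by a domain-wall argument, that interactions can make the EGP jump at finite temperature. Huang, Pollmann and Diehl [7] showed that related responses of one-dimensional mixed states persist as long as a symmetry-twisted transfer matrix stays gapped. Rigorous low-temperature expansions exist near classical and stabilizer Hamiltonians [8–11], but they do not treat the twisted trace (1). To our knowledge, it has remained open whether $z_T\neq0$ below a size-independent temperature, even for weakly interacting Chern insulators.

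In this work, we prove this for all stably gapped Hamiltonians in invertible phases, without assuming translation invariance or weak coupling. We then identify the winding with the many-body Chern number, and show that the theorem fails without stability. The proof has two parts. The first is a space-time expansion around a product state. It builds on Yarotsky's treatment of relatively bounded perturbations [9], which we extend to thermal traces with an inserted circuit. The second brings the insulator and its twist operator into that form.

## Gibbs States of Stable Insulators

We work on the torus $(\mathbb Z/L)^d$, $d\ge1$, and write $B_u(x)$ for the ball of radius $u$ in the maximum norm. Each site carries a finite-dimensional space of spins or fermions. For fermions, all operators are even and tensor products are graded. Constants never depend on $L$, and $O(u^{-\infty})$ means decay faster than any power of $u$.

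The Hamiltonian is $H=\sum_xh_x$, with uniformly bounded terms $h_x$ supported in $B_r(x)$. It includes the chemical potential, and $\rho_T\propto e^{-\beta H}$ with $\beta=1/T$. Each $h_x$ commutes with $Q=\sum_xn_x$, where the $n_x$ are bounded on-site operators with integer spectrum. We denote the ground state by $\Omega$ and its energy by $E_0$.

A sum $F=\sum_xF_x$ of uniformly bounded Hermitian terms is *quasi-local* if each $F_x$ lies within $O(u^{-\infty})$ of an operator supported in $B_u(x)$, uniformly in $x$ and $L$. A *quasi-local unitary* is the unit-time evolution under such a sum, possibly time dependent. By Lieb–Robinson bounds, conjugation by these unitaries preserves quasi-locality, with constants that depend only on the decay bounds of the generator [12].

For a product state $|0\rangle=\bigotimes_x|0_x\rangle$, let $q_x=1-|0_x\rangle\langle0_x|$, and let $N=\sum_xq_x$ count the excited sites. For fermions we take each $|0_x\rangle$ even, after exchanging particles and holes in some modes if necessary. We make two assumptions.

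**(I) Invertibility.** There are a state $\Omega'$ of an auxiliary lattice system and a quasi-local unitary $\mathcal W$ such that $\Omega\otimes\Omega'=\mathcal W|0\rangle$.

This is the usual definition of an invertible state [13]. No symmetry is required of $\mathcal W$. The partial expectation value

$$
\mathcal N=\langle\Omega'|\,\mathcal WN\mathcal W^\dagger\,|\Omega'\rangle
$$

is a quasi-local operator on the physical system that measures the number of excitations. Each of its terms annihilates $\Omega$, and $\mathcal N\ge1-|\Omega\rangle\langle\Omega|$.

**(S) Stability.** There is a constant $t>0$ such that $H-E_0\ge t\,\mathcal N$.

In particular, $\Omega$ is nondegenerate with gap at least $t$. Condition (S) holds whenever the gap of $H$ is stable in the usual sense, meaning that it stays open under sufficiently small quasi-local perturbations. Indeed, $\Omega$ is an eigenvector of $H-t'\mathcal N$ with eigenvalue $E_0$ for every $t'$. If the gap stays open for $0\le t'\le t$, no level crosses $E_0$, which is (S).

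Our central statement is the following.

**Theorem 1.** *Assume (I) and (S). There are constants $T_0,\delta,L_0>0$ with the following property. Let $L\ge L_0$, and let $\Phi=\sum_x\Phi_x$ have Hermitian terms supported in $B_r(x)$, with $\|\Phi_x\|\le\delta$. Then $H+\Phi$ has a nondegenerate ground state, and the ground states for any two such $\Phi$ are not orthogonal. Moreover, the Gibbs states of $H+\Phi$ satisfy $z_T\ne0$ for all $0\le T\le T_0$, and*

$$
\big|\ln|z_T/z_0|\big|\le L^d\,e^{-T_0/T}. \tag{2}
$$

The next two sections contain the proof.

## Twisted Traces Near a Product State

We use the Kotecký–Preiss theorem [14] in the following form. Consider a finite graph of degree less than $\Delta$. Call its nonempty connected vertex sets *polymers*, and call two polymers compatible if they are disjoint and not adjacent. There is $\epsilon=\epsilon(\Delta)>0$ such that, whenever $|w(\gamma)|\le\epsilon^{|\gamma|}$ for all polymers $\gamma$,

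$$
\sum_{\text{compatible families}}\ \prod_\gamma w(\gamma)=\exp\sum_\Gamma\omega(\Gamma),\qquad \sum_{\Gamma\ni\sigma}|\omega(\Gamma)|\,e^{|\Gamma|}\le1 \tag{3}
$$

for every vertex $\sigma$. Each cluster $\Gamma$ is a collection of polymers covering a connected set of $|\Gamma|$ vertices. The number $\omega(\Gamma)$ depends only on the weights and compatibilities of those polymers, and it is continuous in the weights.

**Lemma.** *Fix $d$, the on-site dimension $\mathcal D$, and $0<c\le\mu$. For every sufficiently large integer $R$, there are $\tau_0,L_0$ such that the following holds for $L\ge L_0$. Put $\eta=R^{-(d+1)^2}$, and suppose that $k_x,v_x,g_x$ are supported in $B_R(x)$ and satisfy:*

1. *$K=\sum_xk_x$ has Hermitian terms with $k_x|0\rangle=0$, and $cN\le K\le\mu N$.*
2. *$V=\sum_xv_x$ has Hermitian terms with $\|v_x\|\le\eta$.*
3. *$G$ is a product of two factors. Each is a product of commuting unitaries $g_x$, one per site, with $\|(g_x-1)|0\rangle\|\le\eta$.*

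*Then $K+V$ has a nondegenerate ground state, and the ground states for two choices of $V$ are not orthogonal. The expectation value $\zeta_\beta$ of $G$ in the Gibbs state of $K+V$ is nonzero for $3\tau_0\le\beta\le\infty$, and*

$$
\big|\ln|\zeta_\beta/\zeta_\infty|\big|\le2L^de^{-\beta/(3\tau_0)}.
$$

The idea is to introduce one complex parameter that penalizes every way in which excitations can cover a large region of space-time. A crude bound on a vertical line in the complex plane then becomes a strong bound at the physical point.

*Cells.* Set

$$
\kappa=2(4R+1)^d,\qquad \ell=4\kappa R,\qquad \tau_0=\frac2c\ln\big[2\mathcal D(2\ell)^d\big],\qquad L_0=3\ell .
$$

By greedy coloring, $G$ is a product of at most $\kappa$ layers of gates with disjoint supports. Divide the torus into $n_{\rm b}\le(L/\ell)^d$ blocks with sides between $\ell$ and $2\ell$. Divide the imaginary-time circle into $M=\lfloor\beta/\tau_0\rfloor\ge3$ slabs of duration $\tau\in[\tau_0,2\tau_0]$. The gates act at the end of slab $M$ and belong to that slab.

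A *cell* is a pair consisting of a block and a slab. Two cells are adjacent if their blocks coincide or touch and their slabs coincide or are consecutive. This graph has degree less than $\Delta=3^{d+1}$. We define $s_0>0$, which depends only on $d$, by

$$
(1+e)\,e^{-s_0/\Delta}=\epsilon(\Delta).
$$

*Restricted traces.* Let $P_x$ project onto the states with no excitation in $B_R(x)$. Write $A=K-\mu N=\sum_xa_x$, with $a_x=k_x-\mu q_x$. Then

$$
a_x=(1-P_x)\,a_x\,(1-P_x),\qquad -(\mu-c)N\le A\le0 .
$$

Split each gate as $g_x=g_x^0+g_x^1$, where $g_x^0=P_x+(1-P_x)g_x(1-P_x)$. We have $\|g_x^0\|\le1$. Since $g^1_x=(g_x-1)P_x+P_x(g_x-1)(1-P_x)$, we also have $\|g_x^1\|\le2\eta$.

For a set $J$ of cells, let $\Lambda_j$ be the union of its blocks in slab $j$. Let $\Pi_j$ project onto the states with no excitation outside $\Lambda_j$. For complex $s$, define

$$
H_j=\Pi_j\Big[\Big(\mu+\frac s\tau\Big)N+e^{-s/\kappa}A+e^{-s}\sum_{x\in\Lambda_j}v_x\Big]\Pi_j,\qquad \mathcal T_j=\Pi_je^{-\tau H_j}.
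$$

For $j=M$, we multiply $\mathcal T_M$ on the left by the gates in their layered order, each replaced by $\Pi_M(g_x^0+e^{-s}\mathbf 1_{x\in\Lambda_M}g_x^1)\Pi_M$. We then set

$$
Z(J;s)=\operatorname{tr}(\mathcal T_M\cdots\mathcal T_1),\qquad w(I;s)=\sum_{J\subset I}(-1)^{|I\setminus J|}Z(J;s).
$$

We have $Z(\emptyset;s)=1$. Taking $J$ to be the set of all cells and applying Möbius inversion gives

$$
\operatorname{tr}\big(Ge^{-\beta(K+V)}\big)=\sum_Iw(I;0). \tag{4}
$$

*Factorization.* Let $J'$ and $J''$ be disjoint and not adjacent. No ball of radius $R$ meets both $\Lambda_j'$ and $\Lambda_j''$, and terms whose ball meets neither act trivially. Take two copies of the lattice, and let $\Sigma_j$ swap them on $\Lambda''_j$. Then

$$
\Sigma_j\big[\mathcal T_j(J')\otimes\mathcal T_j(J'')\big]\Sigma_j=\mathcal T_j(J'\cup J'')\otimes|0\rangle\langle0| .
$$

The product $\Sigma_{j+1}\Sigma_j$ swaps only sites that lie in exactly one of $\Lambda''_j$ and $\Lambda''_{j+1}$. By nonadjacency, both copies of such a site are projected onto $|0_x\rangle$ in the other of the two slabs, so the swap acts trivially. Multiplying over $j$ and taking the trace gives $Z(J'\cup J'';s)=Z(J';s)Z(J'';s)$. All operators here are even, so no fermionic signs arise.

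It follows that $w(I;s)$ factorizes over the connected components of $I$. Thus (4) is a polymer sum of the form (3).

*A crude bound.* Let $\operatorname{Re}s=-s_0$. For large $R$, both $(e^{s_0/\kappa}-1)\mu$ and $s_0/\tau$ are at most $c/4$. The Hermitian part of $H_j$ therefore satisfies, on the range of $\Pi_j$,

$$
\operatorname{Re}H_j\ge\tfrac c2N-e^{s_0}\eta\,|\Lambda_j| .
$$

We use the inequality $\|e^{X}\|_1\le\operatorname{tr}e^{\operatorname{Re}X}$, valid for any matrix [15]. Gates centered in $\Lambda_M$ have norm at most $1+2e^{s_0}\eta$, and the others have norm at most 1. Hence

$$
\|\mathcal T_j\|_1\le\exp\Big\{|\Lambda_j|\Big[\mathcal De^{-c\tau/2}+(\tau+4)e^{s_0}\eta\Big]\Big\}.
$$

The first term in the square bracket is at most $(2\ell)^{-d}/2$ by the choice of $\tau_0$. So is the second for large $R$, because $\ell^d\tau\eta=O(R^{-d-1}\ln R)$. A block has at most $(2\ell)^d$ sites, so $|Z(J;s)|\le e^{|J|}$. Consequently,

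$$
|w(I;s)|\le(1+e)^{|I|}\qquad\text{for }\operatorname{Re}s=-s_0. \tag{5}
$$

*The cost of a history.* Expand each exponential in a Dyson series around $(\mu+s/\tau)N$. Between all operators, insert the projectors that specify which sites are excited. This expresses $Z(J;s)$ as a sum and integral over *histories*. A history is a time-ordered list of vertices $a_x,v_x,g_x^0,g_x^1$, together with the sets of excited sites between them. At fixed $L$ and $\beta$, the series converges absolutely for every $s$.

The weight of a history depends on $s$ only through the factor $e^{-s\mathcal S}$, where

$$
\mathcal S=\#\{v\text{ and }g^1\text{ vertices}\}+\frac{\#\{a\text{ vertices}\}}{\kappa}+\frac1\tau\int_0^\beta N(t')\,dt' .
$$

Here $N(t')$ is the number of excited sites at time $t'$. Assigning each vertex to its center $x$ makes this cost a sum of nonnegative contributions from the cells.

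Say that a history *visits* a cell if, during its slab, the block contains an excited site or the center of a $v$ or $g^1$ vertex. Then $Z(J;s)$ sums the histories that visit only cells of $J$. By Möbius inversion, $w(I;s)$ sums those that visit exactly $I$.

We claim that each visited cell, together with its neighbors, carries a cost of at least 1. This is immediate if the cell contains a $v$ or $g^1$ vertex. Otherwise, choose an excited site in the cell and follow it backward in time. A vertex whose ball does not contain the current site leaves that site excited. If the ball of an $a_x$ or $g_x^0$ vertex contains it, then some site of this ball was excited just before the vertex, and we jump to that site. We stop at the first of three events:

- The current site lies in the ball of a $v$ or $g^1$ vertex.
- We reach the $\kappa$-th $a$ vertex along the path.
- A time $\tau$ has elapsed.

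Each outcome accounts for a cost of at least 1. The path makes fewer than $\kappa$ jumps at $a$ vertices and at most $\kappa$ jumps at gates, each of length at most $2R$. The path and the centers of its vertices therefore stay within $4\kappa R=\ell$ of the starting site, in the same or the preceding slab. This proves the claim.

Each cell lies in at most $\Delta$ such neighborhoods. Hence every history contributing to $w(I;s)$ has $\mathcal S\ge|I|/\Delta$.

*Interpolation.* By the last bound and absolute convergence, the entire function $e^{s|I|/\Delta}w(I;s)$ is bounded on the half-plane $\operatorname{Re}s\ge-s_0$. By the Phragmén–Lindelöf principle, it is bounded there by its supremum on the boundary line. Evaluating at $s=0$ and using (5), we obtain

$$
|w(I;0)|\le\big[(1+e)e^{-s_0/\Delta}\big]^{|I|}=\epsilon^{|I|}.
$$

Thus (3) applies to the trace (4), uniformly in $L$ and $M$. The argument is unchanged if $V$ varies from slab to slab.

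*Consequences.* We now keep $\tau$ fixed and compare different traces. A cluster with fewer than $M$ cells misses at least one slab, so its value does not depend on the length of the time circle.

First take $G=1$, and put $Z_M=\operatorname{tr}e^{-M\tau(K+V)}$. Clusters with fewer than $M$ cells cancel in $\ln Z_{2M}-2\ln Z_M$. By (3), the rest contribute at most $4Mn_{\rm b}e^{-M}$ in modulus. The purity $Z_{2M}/Z_M^2$ therefore tends to 1 as $M\to\infty$, and the ground state is nondegenerate.

Next, polymers that avoid slab $M$ have the same weight with and without $G$. Hence $\zeta_{M\tau}=e^{F_M}$, where $F_M$ is a difference of two sums over clusters meeting that slab. By (3),

$$
|F_M|\le2n_{\rm b},\qquad |F_M-F_{M'}|\le4n_{\rm b}e^{-M}\quad\text{for }M'\ge M.
$$

Letting $M'\to\infty$ proves the assertions about $\zeta_\beta$, since $M\ge\beta/(3\tau_0)$ and $n_{\rm b}\le L^d/2$.

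Finally, for two perturbations $V_1,V_2$, put $Z_{ab}=\operatorname{tr}\big(e^{-M\tau(K+V_a)}e^{-M\tau(K+V_b)}\big)$. Clusters that avoid slabs $M$ and $2M$ cancel in $2\ln Z_{12}-\ln Z_{11}-\ln Z_{22}$. Thus $Z_{12}^2/(Z_{11}Z_{22})\ge e^{-8n_{\rm b}}$. As $M\to\infty$, this ratio tends to the fourth power of the modulus of the ground-state overlap, which is therefore nonzero. ∎

## Reduction of an Insulator to a Product State

We now prove Theorem 1. Conjugation by $\mathcal W$ makes the ground state a product state, but it destroys the finite range that the lemma requires. We therefore replace $\mathcal W$ by a circuit and treat the error as part of $V$. Throughout, $R$ is a large multiple of 4, and the other constants do not depend on it.

*A relative bound.* Let $F=\sum_xF_x$ be quasi-local with $F_x|0\rangle=0$. Let $F_x^{(u)}$ be the partial expectation value of $F_x$ in $|0\rangle$ on the sites outside $B_u(x)$. The difference $F_x^{(u+1)}-F_x^{(u)}$ is supported in $B_{u+1}(x)$, annihilates $|0\rangle$, and has norm $O(u^{-\infty})$. Both it and its negative are therefore bounded by $O(u^{-\infty})\sum_{y\in B_{u+1}(x)}q_y$. The term $F_x^{(0)}$ is bounded by a multiple of $q_x$ in the same way. Summing over $u$ and $x$ gives

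$$
\pm F\le CN,\qquad \pm\sum_x\big(F_x-F_x^{(u)}\big)\le O(u^{-\infty})\,N. \tag{6}
$$

Bounds of this kind are familiar from proofs of gap stability [16].

*A Hamiltonian for the auxiliary system.* Define $\mathcal N'=\langle\Omega|\mathcal WN\mathcal W^\dagger|\Omega\rangle=\sum_x\mathcal N_x'$, whose terms annihilate $\Omega'$. Take two copies each of the physical and auxiliary systems. Write $\mathcal W_{ab}$ and $\hat N_{ab}$ for $\mathcal W$ and $\mathcal WN\mathcal W^\dagger$ acting on physical copy $a$ and auxiliary copy $b$.

Up to a sign, $\mathcal W_{12}\mathcal W_{21}|0\rangle$ is the product of two copies of $\Omega\otimes\Omega'$. Every term of $\hat N_{11}$ annihilates this state. Applying (6) after conjugation by $\mathcal W_{12}\mathcal W_{21}$ gives $\hat N_{11}\le C(\hat N_{12}+\hat N_{21})$. We take the expectation value in $\Omega\otimes\Omega'$ on the second copies and find $\mathcal WN\mathcal W^\dagger\le C(\mathcal N+\mathcal N')$. With (S), this yields

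$$
H-E_0+t\mathcal N'\ge\frac tC\,\mathcal WN\mathcal W^\dagger. \tag{7}
$$

Since $H$ is gapped, we can write $H-E_0=\sum_x\hat h_x$ with quasi-local terms that annihilate $\Omega$ [17]. Explicitly, $\hat h_x$ is the time average of $h_x-\langle\Omega|h_x|\Omega\rangle$ against a real Schwartz function of integral 1 whose Fourier transform is supported in $(-t,t)$. Define

$$
f_x=\mathcal W^\dagger(\hat h_x+t\mathcal N_x')\mathcal W,\qquad k_x=f_x^{(R/4)},\qquad K=\sum_xk_x .
$$

Then $k_x|0\rangle=0$. By (6) and (7), we have $cN\le K\le\mu N$ for all large $R$, with $c,\mu>0$ independent of $R$.

*A circuit approximation.* For $L$ large compared with $R$, there is a unitary $W$ such that conjugation by $W$ or $W^\dagger$ enlarges supports by at most $R/4$, and

$$
\|W^\dagger YW-\mathcal W^\dagger Y\mathcal W\|\le|X|\,\|Y\|\,O(R^{-\infty}) \tag{8}
$$

for every $Y$ supported in a set $X$. We recall the construction, which follows Refs. [18].

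Cut the torus along one direction into strips of widths between $R_0$ and $2R_0$, where $R_0=\lfloor R/2^{d+3}\rfloor$. Truncate each term of the generator of $\mathcal W$ to the strip containing its center, by a partial expectation value. Call the resulting evolution $\mathcal W_0$. In the interaction picture, $\mathcal W=\mathcal W_0\mathcal W_1$. The generator of $\mathcal W_1$ is quasi-local, and its terms decay faster than any power of their distance from the cuts.

Truncate these terms to new strips, whose cuts lie midway between the old ones. Each term changes by $O(R_0^{-\infty})$, because it is either far from the new cuts or already that small. Now repeat the procedure for both factors in each remaining direction. This preserves the decoupling already achieved. The result is a product $W$ of $2^d$ layers of unitaries on disjoint boxes of side at most $2R_0$.

By Duhamel's formula, each of the finitely many approximations changes the conjugate of $Y$ by at most a time average of $\sum_x\|[F_x,Y]\|$. Here the $F_x$ are the discarded terms, conjugated by quasi-local unitaries. They are uniformly quasi-local and have norm $O(R^{-\infty})$, which gives (8).

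*The remainder.* Replace each $\mathcal N_x'$ by a Hermitian operator $\mathcal N''_x$ on the auxiliary sites of $B_{R/4}(x)$, with error $O(R^{-\infty})$. Set $H_{\rm aux}=t\sum_x\mathcal N_x''$ and

$$
V_0=W^\dagger(H-E_0+H_{\rm aux})W-K=\sum_xD_x,\qquad D_x=W^\dagger(\hat h_x+t\mathcal N_x'')W-k_x .
$$

The first expression shows that $V_0$ is a sum of terms supported in balls of radius $R/2$, provided $R\ge4r$. In the second, $\|D_x\|=O(R^{-\infty})$ by (8). Moreover, for $u\ge R$, the operator $D_x$ lies within $O(u^{-\infty})$ of an operator supported in $B_u(x)$.

To combine the two descriptions, order the sites. Let $\mathbb E_y$ be the partial expectation value in $|0_y\rangle$, and let $\mathbb E_{<y}$ be the product of these maps over the earlier sites. Then

$$
V_0=\langle0|V_0|0\rangle+\sum_yv_y,\qquad v_y=\mathbb E_{<y}(1-\mathbb E_y)V_0 .
$$

The map $1-\mathbb E_y$ removes all terms not acting on $y$. The first description therefore shows that $v_y$ is supported in $B_R(y)$. The second gives

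$$
\|v_y\|\le\sum_x\|(1-\mathbb E_y)D_x\|=O(R^{-\infty}).
$$

We set $\delta=\eta/4$ and add $W^\dagger\Phi_yW$ to $v_y$. For large $R$, we obtain

$$
W^\dagger(H+\Phi+H_{\rm aux})W=K+V+\text{const},\qquad \|v_y\|\le\eta/2 .
$$

The auxiliary system is not coupled to the physical one. Hence, exactly, $z_T=\operatorname{tr}(\rho'U')$, where $\rho'$ is the Gibbs state of $K+V$ and $U'=W^\dagger UW$.

*The twist.* The on-site factors of $U$ are not close to the identity and need not preserve the ground state. We obtain suitable gates by doubling the system, using an identity known from quantum cellular automata [19]. If $S_x$ swaps the two copies of site $x$, then

$$
|z_T|^2=\operatorname{tr}\big[(\rho'\otimes\rho')\,G\big],\qquad G=U'\otimes U'^\dagger=\prod_xS_x'\prod_xS_x ,
$$

where $S_x'=(U'\otimes1)S_x(U'^\dagger\otimes1)$. The $S_x'$ commute with one another and are supported in $B_{R/2}(x)$. The swap $S_x$ acts trivially when both copies of $x$ are unexcited, so

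$$
\|(S_x'-1)|0\rangle|0\rangle\|\le2\,\|q_xU'^\dagger|0\rangle\| .
$$

To bound the right-hand side, put $Y=Wq_xW^\dagger$, which is supported in $B_{R/4}(x)$. On this ball, $U$ acts as the global symmetry $e^{i\alpha Q}$ with $\alpha=2\pi x_1/L$, up to an error $O(R^{d+1}/L)$. This remains true where the coordinate $x_1$ jumps, because the charges are integers. By (8), the states $W|0\rangle$ and $\Omega\otimes\Omega'$ agree on the ball up to $O(R^{-\infty})$. The latter state is an eigenvector of $Q$. Therefore

$$
\|q_xU'^\dagger|0\rangle\|^2=\langle0|W^\dagger UYU^\dagger W|0\rangle=\langle0|W^\dagger YW|0\rangle+O(R^{-\infty})+O(R^{d+1}/L).
$$

The first term on the right is $\langle0|q_x|0\rangle=0$.

We now fix $R$ large and then $L_0$ large, so that every gate satisfies condition 3 of the lemma. The doubled Hamiltonian satisfies conditions 1 and 2, with $\mu$ replaced by $2\mu$. Its ground states are tensor products, so nondegeneracy and nonorthogonality pass to the physical system. Since $\zeta_\beta=|z_T|^2$, Theorem 1 follows with $T_0=1/(3\tau_0)$. ∎

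The only property of $U$ that we used is that it is an on-site unitary that locally approximates a global symmetry. The same proof therefore covers fixed powers of $U$ and the operators $e^{i\alpha Q}$. In particular, the partition function has no Lee–Yang zeros on the unit circle of the fugacity for $T\le T_0$.

## Topological Phase Observables at Nonzero Temperature

We thread a flux $\phi$ along direction 1 by conjugating each $h_x$ with

$$
\exp\Big[\frac{i\phi}{L}\sum_{y\in B_r(x)}(y_1-x_1)\,n_y\Big],
$$

where $y_1-x_1$ is taken in $[-r,r]$. For $0\le\phi\le2\pi$, this changes each term by $O(1/L)$. At $\phi=2\pi$, it turns $H$ into $UHU^\dagger$. We consider two kinds of cycles $H(\theta)$, with $0\le\theta\le2\pi$.

- **Pumps.** The terms $h_x(\theta)$ are periodic and continuous in $\theta$, uniformly in $x$ and $L$. Each $H(\theta)$ satisfies (I) and (S).
- **Hall cycles.** Here $d\ge2$, a single Hamiltonian satisfies (I) and (S), and $\theta$ is a flux along direction 2. The endpoints are related by a twist that commutes with $U$, so $z_T(\theta)$ is periodic.

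Let $\psi(\theta,\phi)$ be the ground state, in a gauge with $\psi(\theta,2\pi)=U\psi(\theta,0)$. The many-body Chern number $\mathcal C$ [20] is the winding in $\theta$ of the Berry phase

$$
\varphi_{\rm B}(\theta)=-i\int_0^{2\pi}\langle\psi|\partial_\phi\psi\rangle\,d\phi .
$$

**Theorem 2.** *For either kind of cycle, there are $T_0,L_0>0$ such that, for all $L\ge L_0$ and $0\le T\le T_0$, the EGP is defined along the whole cycle and*

$$
\nu(T)\equiv\frac1{2\pi}\oint d\arg z_T(\theta)=\mathcal C .
$$

*This remains true after adding any charge-conserving perturbation of range $r$ with sufficiently small terms.*

For a Hall cycle and large $L$, all Hamiltonians with fluxes $(\theta,\phi)$ are perturbations allowed in Theorem 1. For a pump, compactness gives finitely many reference values of $\theta$ whose allowed perturbations cover the cycle and the fluxes $\phi$. In both cases there is room for a further small perturbation. At fixed $L$, the function $z_T(\theta)$ is then continuous and nonzero on $[0,T_0]\times S^1$. Hence $\nu(T)=\nu(0)$.

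By Theorem 1, the projection of $\psi(\theta,0)$ onto the ground state at $(\theta,\phi)$ never vanishes. Let $\sigma(\theta,\phi)$ be this projection, normalized, and put $\chi=\arg z_0(\theta)$. Then $\sigma(\theta,2\pi)=e^{-i\chi}U\psi(\theta,0)$. We may thus choose the gauge $\psi=e^{i\chi\phi/2\pi}\sigma$, which gives

$$
\varphi_{\rm B}=\chi-i\int_0^{2\pi}\langle\sigma|\partial_\phi\sigma\rangle\,d\phi .
$$

The last term does not depend on the phase of $\psi(\theta,0)$. It is therefore a continuous, periodic, real function of $\theta$, and $\nu(0)=\mathcal C$. ∎

The identity $\nu(0)=\mathcal C$ is the familiar polarization formula for the Chern number [2,21]. What is new is its validity on a temperature interval independent of $L$. Similarly, if a symmetry makes $z_T$ real, as in Ref. [6], Theorem 1 shows that its sign keeps the ground-state value up to $T_0$.

## Role of the Purity Gap

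A spectral gap guarantees a purity gap: the ground state is strictly the most probable eigenstate at every finite temperature. We now show that this does not protect the winding.

**Theorem 3.** *There is a constant $m_0$ such that, for every integer $m\ge m_0$ and every $\lambda\ge0$, there is a nearest-neighbor, charge-conserving cycle on rings of even length $L\ge4$, with on-site dimension $m+2$ and the following properties. Its ground state is invertible and nondegenerate, with gap at least 1 and $\nu(0)=1$. For $\lambda>0$, it satisfies (S). Nevertheless,*

$$
\nu(T)=0\qquad\text{whenever}\quad T\ge1/L\quad\text{and}\quad T\ln(m/m_0)\ge\lambda .
$$

Each site has two *active* states, of charges 0 and 1, and $m$ neutral *inert* states. Let $b_x$ project onto the inert states. For two neighboring sites, put $\xi=\cos\vartheta\,|10\rangle+\sin\vartheta\,|01\rangle$. Let $p_x(\vartheta)$ project onto the three active states of the pair $(x,x+1)$ that are orthogonal to $\xi$. Define $H_{\rm p}(\theta)\ge0$ in four stages:

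1. Increase $\vartheta$ from $0$ to $\pi/2$ in $\sum_{x\text{ even}}p_x(\vartheta)$.
2. Interpolate linearly to $\sum_{x\text{ odd}}p_x(0)$.
3. Increase $\vartheta$ from $0$ to $\pi/2$ in $\sum_{x\text{ odd}}p_x(\vartheta)$.
4. Interpolate linearly to the starting point.

The full Hamiltonian is

$$
H(\theta)=H_{\rm p}(\theta)+\sum_x(b_x-b_{x+1})^2+b_0+\lambda\sum_xb_x .
$$

All $b_x$ are conserved. When every site is active, there is a unique zero-energy state, with gap at least 1. It is a product of dimers in stages 1 and 3, and a fixed product state in stages 2 and 4. Every other sector has energy at least 1. In each of stages 1 and 3, each of the $L/2$ dimers advances the phase of $z_0$ by $2\pi/L$. Hence $\nu(0)=1$.

Condition (I) holds with no auxiliary system and with $\mathcal W$ a product of dimer rotations. In stages 1 and 3,

$$
\mathcal N\le2\sum_{\rm dimers}\big(1-|\xi\rangle\langle\xi|\big)\le2\sum_{\rm dimers}(p_x+b_x+b_{x+1}).
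$$

Thus (S) holds with $t=\min(1,\lambda)/2$ when $\lambda>0$. It holds in stages 2 and 4 by convexity.

Now divide $\operatorname{tr}(e^{-\beta H}U)$ by $m^Le^{-\beta(1+\lambda L)}$, the contribution of the completely inert sector. The result is a polymer sum over the maximal connected sets $I$ of active sites. Since $H_{\rm p}$ is a sum of positive terms, the trace over $I$ has modulus at most $2^{|I|}$.

A proper interval carries a factor $e^{-2\beta}$ from its domain walls and gains at most $e^\beta$ from the term $b_0$. Hence $|w(I)|\le(2e^{\beta\lambda}/m)^{|I|}$. The whole ring obeys the same bound with an extra factor $e^\beta\le e^L$. With $m_0=2e/\epsilon(3)$, all weights satisfy $|w(I)|\le\epsilon(3)^{|I|}$ in the stated range of $T$. By (3), $z_T(\theta)$ then has a continuous periodic logarithm, so $\nu(T)=0$. ∎

For $\lambda=0$, the winding vanishes at every fixed $T>0$ once $L$ is large. Assumption (S) therefore cannot be weakened to a spectral gap, and the continuity argument of Ref. [5] cannot be made uniform in $L$ using the gap alone.

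For $\lambda=1$, Theorem 2 applies, but the winding is lost no later than $T=1/\ln(m/m_0)$. This can be arbitrarily small compared with the gap, and it matches the dependence of our proof on the on-site dimension. Indeed, the locality estimates do not involve $\mathcal D$, and the lemma allows $R=O(\ln\mathcal D)$. With the other constants fixed, we thus obtain $1/T_0=O(\ln\mathcal D)$, which the example shows to be optimal.

## Measuring the Phase

In the interferometric scheme of Refs. [1,3], the visibility is proportional to $|z_T|$. By (2), it stays within a factor $e$ of its ground-state value for $T\le T_0/(d\ln L)$. This establishes, as a lower bound for interacting systems, the logarithmic temperature scale reported in Ref. [5]. Between that scale and $T_0$, the visibility can become exponentially small in the volume, but the winding does not change.

## Examples in 1D and 2D

Both assumptions can be checked directly for free fermions. Let $h$ be a bounded, finite-range single-particle Hamiltonian with $h^2\ge\gamma^2>0$, possibly disordered. Following the doubling idea of Ref. [22], take $-h$ as the auxiliary system and consider

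$$
h_\vartheta=\begin{pmatrix}h\cos\vartheta&\gamma\sin\vartheta\\ \gamma\sin\vartheta&-h\cos\vartheta\end{pmatrix},\qquad 0\le\vartheta\le\frac\pi2 .
$$

We have $h_\vartheta^2\ge\gamma^2$, and the final Hamiltonian is on-site. The Fermi projector and its derivative have exponentially decaying matrix elements along this path. Its parallel transport therefore defines a quasi-local Gaussian unitary $\mathcal W$, which proves (I).

The operator $\mathcal WN\mathcal W^\dagger$ is at most the total number of particle and hole excitations of the two systems, and each excitation costs an energy of at least $\gamma$. Taking the expectation value in $\Omega'$ proves (S) with $t=\gamma$.

Theorem 2 thus applies with no further hypothesis to gapped free-fermion pumps and Chern insulators with weak finite-range, charge-conserving interactions. Examples are the Rice–Mele, Hofstadter and Haldane models with Hubbard interactions. For these models, the relation between the EGP and the Chern number now holds in the thermodynamic limit at nonzero temperature and nonzero interaction.

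The theorem also applies at strong coupling, at every point of an invertible phase where the gap is stable. This includes phases with no free-particle representative, such as the bosonic integer quantum Hall phases discussed in Ref. [1], when realized with a finite on-site dimension. For a particular strongly coupled Hamiltonian, stability of the gap remains a hypothesis to be checked.

## Conclusions

We have shown that the winding of the ensemble geometric phase equals the many-body Chern number throughout a low-temperature interval that does not depend on the system size. This holds for all stably gapped, invertible, charge-conserving lattice Hamiltonians of finite range. It provides a rigorous form of the correspondence proposed in Ref. [1] for interacting systems. Theorem 3 shows that both the stability assumption and the restriction to low temperatures are needed in general.

Our constant $T_0$ is a lower bound and does not locate the transition in a given model. We have also not treated degenerate ground states or ensembles with a fixed total charge. Fractional pumps and fractional quantum Hall states are a natural next case: their excitations cannot be created individually by local operators, so they will require a different expansion.

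## References

1. C.-E. Bardyn, *A recipe for topological observables of density matrices*, arXiv:1711.09735.
2. R. Resta, Phys. Rev. Lett. **80**, 1800 (1998).
3. C.-E. Bardyn, L. Wawer, A. Altland, M. Fleischhauer, and S. Diehl, Phys. Rev. X **8**, 011035 (2018).
4. L. Wawer and M. Fleischhauer, Phys. Rev. B **104**, 094104 (2021).
5. R. Unanyan, M. Kiefer-Emmanouilidis, and M. Fleischhauer, Phys. Rev. Lett. **125**, 215701 (2020).
6. Z.-M. Huang and S. Diehl, *Interaction-induced topological phase transition at finite temperature*, arXiv:2407.04779.
7. Z.-M. Huang, F. Pollmann, and S. Diehl, *Mixed-state topological transitions with hidden long-range correlations*, arXiv:2611.20159.
8. T. Kennedy and H. Tasaki, Commun. Math. Phys. **147**, 431 (1992).
9. D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).
10. A. Adhikari, J. Henheik, M. Lemm, and T. Wessel, arXiv:2508.15907.
11. C. Yin, Y. Li, V. Khemani, and T. Rakovszky, arXiv:2612.17294.
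12. B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019); for fermions, Contemp. Math. **717**, 93 (2018).
13. A. Kapustin, N. Sopenko, and B. Yang, J. Math. Phys. **62**, 081901 (2021). The notion is due to A. Kitaev.
14. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
15. R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem IX.3.1.
16. S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).
17. A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix D; M. B. Hastings, Phys. Rev. B **73**, 085115 (2006).
18. T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006); J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, arXiv:1801.03922.
19. P. Arrighi, V. Nesme, and R. Werner, J. Comput. Syst. Sci. **77**, 372 (2011).
20. Q. Niu, D. J. Thouless, and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).
21. H. Dehghani, Z.-P. Cian, M. Hafezi, and M. Barkeshli, arXiv:2005.13677.
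22. M. B. Hastings, J. Stat. Mech. (2008) L01001.
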